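# Higher Atiyah classes of strongly homotopy Lie pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lang and Xiang attached an Atiyah class to a pair $A\subset L$ of $L_\infty$-algebras and an $A$-module $E$. They predicted that higher Atiyah classes exist. We construct such classes and prove that they are homotopy invariant. They all vanish exactly when $E$ is a direct summand of an $L$-module. The first nonvanishing class always has odd order, and every odd order occurs, already for characters of abelian subalgebras of nilpotent Lie algebras.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero. An *SH Lie pair* $(L,A)$ is a finite-dimensional $L_\infty[1]$-algebra $L$, possibly curved, with a subalgebra $A$. Put $B=L/A$ and $A^\perp=B^\vee$. Throughout, $E$ is a finite-dimensional $A$-module.

### Previous results

Chen, Lang and Xiang [CLX] proved three theorems.

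- **A.** There is a canonical class $[\alpha^E]\in H^2_{\rm CE}(A,A^\perp\otimes\operatorname{End}E)$.
- **B.** These classes make $H_{\rm CE}(A,B[-2])$ a Lie algebra and $H_{\rm CE}(A,E)$ a module over it.
- **C.** They are invariant under gauge equivalences of $A$-compatible first-order deformations of $L$.

They expect "higher" Atiyah classes to exist [CLX, §2.2], and ask what follows when the Atiyah class vanishes [CLX, §2.4].

The class has since been extended to $L_\infty$-algebroids [Z] and to homotopy modules over Lie algebroids [BL]. Following Kapranov [K], the Atiyah bracket has been lifted to an $L_\infty$-structure for Lie algebroid pairs [LSX], and to a Leibniz$_\infty$-structure for dg derivations [CLiuX]. Bandiera, Seol, Stiénon and Xu [BSSX] treat all dg Lie algebroids. They prove that the Kapranov algebra is linearizable over the algebra of functions exactly when its Atiyah class vanishes, and is always homotopy abelian over $\Bbbk$. So for the algebra, the first class is the only obstruction.

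For modules, the closest result is the PBW theorem of Calaque, Căldăraru and Tu for Lie algebra pairs [CCT], extended to Lie algebroids in [C]. It implies that $E$ is a direct summand of its induced module when *both* $[\alpha^E]$ and $[\alpha^B]$ vanish. We determine what happens with no hypothesis on $[\alpha^B]$. There are then infinitely many further obstructions.

### Results

For $n\ge1$ put
$$\mathsf H_n(E)=H^1_{\rm CE}\big(A,\operatorname{Sym}^n(A^\perp[1])\otimes\operatorname{End}E\big)\cong H^{n+1}_{\rm CE}\big(A,\Lambda^nA^\perp\otimes\operatorname{End}E\big).$$
We define the *$n$-th Atiyah class* $\alpha_n(E)\subset\mathsf H_n(E)$. Like a Massey product it is a set, and we say that it *vanishes* if it contains $0$. It is nonempty exactly when all earlier classes vanish, and is then an affine subspace. Let $\operatorname{ord}(E)$ be the least $n$ with $0\notin\alpha_n(E)$, or $\infty$ if there is none.

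**Theorem 1.**

**(a) Invariance.** The classes $\alpha_n(E)$ are independent of all choices, and $\alpha_1(E)=\{-[\alpha^E]\}$. They are natural for morphisms of pairs. They are invariant under isomorphisms of pairs, quasi-isomorphisms of uncurved pairs, and homotopy equivalences of modules.

**(b) Completeness.** All $\alpha_n(E)$ vanish if and only if $E$ is a direct summand of the restriction to $A$ of an $L$-module, possibly of infinite dimension.

**(c) Parity.** $\operatorname{ord}(E)$ is odd or infinite.

**(d) Collapse.** If $[\alpha^B]=0$ or $\dim B\le1$, then $\operatorname{ord}(E)\in\{1,\infty\}$.

**(e) Sharpness.**

1. For each $r\ge0$ there are an ordinary nilpotent Lie algebra $\mathfrak g$ of dimension $2r+3$, an abelian subalgebra $\mathfrak h$, and a character of $\mathfrak h$ with $\operatorname{ord}=2r+1$.
2. There is a single pair with $\dim L=4$ and $\dim B=2$ that has one-dimensional modules with $\operatorname{ord}=2r+1$ for every $r\ge0$.

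Thus the set of values of $\operatorname{ord}$ is exactly $\{1,3,5,\dots\}\cup\{\infty\}$. No finite number of classes suffices in (b), even for a fixed pair of codimension two. By (d), this codimension is the smallest possible. Proposition 7 gives a formula for $\alpha_3$.

Part (a) extends Theorems A and C of [CLX]. The next theorem lifts Theorem B to cochains and relates it to the higher classes. Write $R=\mathcal O(A)$.

**Theorem 2.** The complex $R\otimes B[-2]$ carries an $R$-multilinear $L_\infty$-algebra structure, independent of choices up to quasi-isomorphism, and $R\otimes E$ is an $R$-multilinear $L_\infty$-module over it. The binary operations represent $[\alpha^B]$ and $[\alpha^E]$, up to sign. Moreover:

**(a)** The action is $R$-linearly trivializable if and only if $\operatorname{ord}(E)=\infty$.

**(b)** The algebra is $R$-linearizable if and only if $[\alpha^B]=0$, and it is always homotopy abelian over $\Bbbk$. The bracket and the action induced on cohomology are zero.

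By Theorem 1(e), the linearization criterion of [BSSX] therefore fails for modules, and fails first at an arbitrarily high order.

To my knowledge, the main assertions, Theorem 1(b), (c) and (e), are new even for ordinary Lie algebra pairs. Theorem 2(b) and the first case of Theorem 1(d) are SH versions of the results of [BSSX] and [CCT] quoted above.

The notion of $n$-connection used below is modelled on Grothendieck's [G], and the algebra $K$ is an analogue of the Fedosov resolution of [SX]. The step from order one to order two in (c) corresponds to the classical second-order prolongation of a connection; see [DM] for prolongation problems on smooth manifolds.

## 2. The jet algebra and its involution

### Conventions

We use the Koszul sign rule. For a graded vector space $V$ and finitely many homogeneous variables $x$, the degree $d$ part of $V[[x]]$ consists of all formal series homogeneous of degree $d$.

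Choose a complement of $A$ in $L$ and bases. The pair is then given by
$$S=\mathcal O(L)=\Bbbk[[x,y]],\qquad I=(y),\qquad R=S/I=\Bbbk[[x]],$$
and a square-zero derivation $Q$ of $S$ of degree one with $Q(I)\subset I$. The dg $R$-module $I/I^2=R\otimes A^\perp$ is the Chevalley–Eilenberg complex of $A^\perp$ [CLX, §2.1].

A morphism $(L,A)\to(L',A')$ is a dg algebra map $f:S'\to S$, given by series without constant term, with $f(I')\subset I$. For uncurved pairs, it is a quasi-isomorphism if its linear part is one on both $L$ and $A$.

An $A$-module structure on a graded space $F$ is a dg $R$-module structure on $F[[x]]$. Its differential is $Q+D$, where $D\in\operatorname{End}(F)[[x]]$ has degree one and $Q(D)+D^2=0$. Morphisms are $R$-linear chain maps of degree zero, and a direct summand means a retract. The same definitions apply to $L$. For $L=\mathfrak g[1]$, $A=\mathfrak h[1]$ and modules in degree zero, these are the ordinary notions.

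We write $M=(R\otimes E,Q+D)$. View $D$ as a $y$-independent element of $S\otimes\operatorname{End}E$. Its curvature $Q(D)+D^2$, computed over $S$, lies in $I\otimes\operatorname{End}E$. By definition, $[\alpha^E]$ is the class of this curvature modulo $I^2$.

### Construction

For each $y^i$ adjoin variables $z^i,w^i$ of degrees $|y^i|-1$ and $|y^i|$. Put
$$T=S[[z,w]],\qquad Qz^i=w^i,\qquad Qw^i=0.$$
Define derivations of $T$ by
$$\eta=\sum_i z^i\frac{\partial}{\partial y^i},\qquad \xi=Q\eta+\eta Q.$$
Then $\xi$ has degree zero, commutes with $Q$, kills $z$ and $w$, and raises the order in $(z,w)$ by one. So $e^\xi$ is a dg algebra automorphism of $T$. Modulo the $\xi$-stable ideal $(z)$ we have $\xi x\equiv0$ and $\xi y\equiv w$. Hence
$$e^\xi x\equiv x,\qquad e^\xi y\equiv y+w\pmod{(z)}.\tag{1}$$

Let $K=T/IT=R[[z,w]]$, with dg ideal $N=(z,w)$. Let $t:R\to K$ be the inclusion, and let $\varphi:S\to K$ be induced by $e^\xi$. By (1) and the formal inverse function theorem, $\varphi(x),\varphi(y),z$ are coordinates on $K$. Thus
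$$K=S[[z]]\quad\text{through }\varphi,\tag{2}$$
and $N$ is generated by $z$ and $\varphi(y)$.

The *jet algebra* is
$$J=K/\varphi(I)K=T/(I,\ e^\xi I).$$
The maps $\varphi$ and $t$ induce dg algebra maps $s,t:R\to J$. By (2), $J=R[[z]]$ through $s$. **We always regard $J$ as an $R$-algebra through $s$.**

The image $\mathfrak m=(z)$ of $N$ is a dg ideal. Both $s$ and $t$ induce the identity $R\to J/\mathfrak m=R$. Put $\Omega=\mathfrak m/\mathfrak m^2$, so that $\mathfrak m^p/\mathfrak m^{p+1}=\operatorname{Sym}_R^p\Omega$.

For $a\in S$ with image $\bar a\in R$, expanding $e^\xi$ gives
$$\varphi(a)\equiv t(\bar a)+Q\eta(a)+\eta(Qa)\pmod{N^2}.\tag{3}$$
The derivation $\eta$ induces an $R$-linear bijection $I/I^2\to\Omega$ of degree $-1$, sending $y^i$ to $z^i$. By (3) with $a\in I$, it anticommutes with $Q$. We use it to identify the dg modules $\Omega$ and $R\otimes A^\perp[1]$.

**Lemma 3.** There is a dg algebra involution $\iota$ of $J$ that exchanges $s$ and $t$, preserves $\mathfrak m$, and acts by $(-1)^p$ on $\mathfrak m^p/\mathfrak m^{p+1}$.

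*Proof.* Let $\nu$ be the dg automorphism of $T$ that fixes $S$ and negates $z,w$. Then $\nu\xi\nu=-\xi$, so $\iota=e^\xi\nu$ is an involution. It exchanges $a$ and $e^\xi a$ for $a\in S$. Hence it descends to $J$ and exchanges $s$ and $t$. The remaining claims follow from $\iota z=-z$ and $s\equiv t\bmod\mathfrak m$. ∎

**Lemma 4.** Let $X$ be a dg $K$-module whose underlying module is $V[[x,z,w]]$.

(i) The map $X\to X/NX$ is a surjective quasi-isomorphism. In particular, cocycles lift to cocycles.

(ii) If two dg module differentials $Q+\Gamma$ and $Q+\Gamma'$ on $X$ agree modulo $N$, there is $G\in\operatorname{End}(V)[[x,z,w]]$ of degree zero with
$$G\equiv1\bmod N,\qquad Q(G)+\Gamma'G-G\Gamma=0.$$

*Proof.* Let $P_p$ be the complex of polynomials homogeneous of order $p$ in $z,w$. For $p\ge1$ it is contractible, with homotopy $p^{-1}\sum z^i\partial/\partial w^i$. Multiplication gives an isomorphism of complexes
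$$P_p\otimes X/NX\cong N^pX/N^{p+1}X.$$
Since $X$ is $N$-adically complete, $NX$ is acyclic. This proves (i). For (ii), apply (i) to the complex of $K$-linear maps between the two dg modules, and lift the identity. ∎

## 3. The higher classes and their invariance

Let $s^*M$ and $t^*M$ denote $J\otimes E$ with the differentials $Q+s(D)$ and $Q+t(D)$. Put
$$C=\operatorname{Hom}_J(s^*M,t^*M)=J\otimes\operatorname{End}E,$$
with differential
$$\mathcal Dg=Q(g)+t(D)g-(-1)^{|g|}g\,s(D).$$
Equivalently, $C=\operatorname{Hom}_R(M,t^*M)$. It is filtered by the subcomplexes $C_p=\mathfrak m^p\otimes\operatorname{End}E$, and $H^1(C_n/C_{n+1})=\mathsf H_n(E)$.

**Definition.** An *$n$-connection* on $E$ is an element $g\in1+C_1$ of degree zero with $\mathcal Dg\in C_{n+1}$. It is an *$\infty$-connection* if $\mathcal Dg=0$. We set
$$\alpha_n(E)=\{[\mathcal Dg]\in\mathsf H_n(E):\ g\text{ is an }(n-1)\text{-connection}\}.$$

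The element $1$ is a $0$-connection. Let $\kappa_n=[\mathcal D1]\in H^1(C_1/C_{n+1})$. Writing $g=1+c$ with $c\in C_1$, we see that
$$\alpha_n(E)\ \text{ is the preimage of }\kappa_n\text{ under }\ H^1(C_n/C_{n+1})\to H^1(C_1/C_{n+1}).\tag{4}$$
So $\alpha_n(E)$ is empty or an affine subspace. It contains $0$ exactly when $\kappa_n=0$, that is, when an $n$-connection exists.

### Proof of Theorem 1(a)

**The first class.** Apply (3) to the $y$-independent lift of $D$. Since $\eta(D)=\eta(D^2)=0$,
$$\mathcal D1=t(D)-s(D)\equiv-\eta\big(Q(D)+D^2\big)\pmod{C_2}.\tag{5}$$
Hence $\alpha_1(E)=\{-[\alpha^E]\}$.

**A comparison principle.** Let $\Phi:C'\to C$ be a filtered chain map between two complexes of the above kind. Suppose that $\Phi(1)$ is congruent modulo $C_1$ to $1$ plus a coboundary. Then $\Phi(\mathcal D'1)=\mathcal D(1+c)$ with $c\in C_1$, so $\Phi(\kappa'_n)=\kappa_n$. By (4), $\operatorname{gr}^n\Phi$ maps $\alpha_n'$ into $\alpha_n$.

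If $\operatorname{gr}^p\Phi$ is a quasi-isomorphism for every $p\ge1$, then so is $C'_1/C'_{n+1}\to C_1/C_{n+1}$. In that case $\alpha'_n$ maps bijectively onto $\alpha_n$.

**Homotopy equivalences of modules.** Let $i:M\to M'$ and $\pi:M'\to M$ be homotopy inverse morphisms. The principle applies to $\Phi(g)=t(\pi)\,g\,s(i)$, which is a homotopy equivalence on each graded piece.

**Morphisms of pairs.** Let $f:S'\to S$ be a morphism. We also write $f$ for the induced maps $R'\to R$ and $I'/I'^2\to I/I^2$.

**Lemma 5.** There is a dg algebra map $\Psi:K'\to K$ with $\Psi\varphi'=\varphi f$ and $\Psi(N')\subset N$. It induces a map $J'\to J$ whose linear part $\Omega'\to\Omega$ is $R'$-linearly homotopic to $\eta f\eta'^{-1}$.

*Proof.* By (2), any choice of elements $\Psi(z')\in N$ of the right degrees defines an algebra map with $\Psi\varphi'=\varphi f$ and $\Psi(N')\subset N$. Modulo $N$ it is the chain map $K'\to R'\to R$. So $\Delta=Q\Psi-\Psi Q$ takes values in $N$.

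Suppose that $\Delta$ takes values in $N^p$, with $p\ge1$. It is a derivation along $\Psi$, it vanishes on $\varphi'(S')$, and $Q\Delta+\Delta Q=0$. It therefore defines a cocycle in the acyclic complex
$$\operatorname{Der}_{S'}(K',N^p/N^{p+1})=P_p\otimes\operatorname{Der}_{S'}(K',R).$$
Write this cocycle as $Q\delta-\delta Q$, and subtract from each $\Psi(z')$ a lift of $\delta(z')$. This changes $\Psi$ by $-\delta$ modulo $N^{p+1}$, so the new $\Delta$ takes values in $N^{p+1}$. The process converges to a dg map $\Psi$.

By (3), $\varphi=Q\eta+\eta Q$ as maps $I/I^2\to N/N^2$, and likewise for the other pair. So $\Psi\eta'-\eta f$ has differential $\Psi\varphi'-\varphi f=0$ in the acyclic complex
$$\operatorname{Hom}_{R'}(I'/I'^2,N/N^2)=P_1\otimes\operatorname{Hom}_{R'}(I'/I'^2,R).$$
It is therefore null-homotopic. Composing with $N/N^2\to\Omega$ proves the last claim. ∎

Let $E'$ be an $A'$-module, given by $D'$. Its pullback $E$ is given by $D=f(D')$. The elements $\Psi t'(D')$ and $t(D)$ agree modulo $N$. Lemma 4(ii) gives $G\equiv1$ with
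$$Q(G)+t(D)G-G\,\Psi t'(D')=0.$$
Since $\Psi s'=sf$, the formula $\Phi(g)=G\,\Psi(g)$ defines a filtered chain map $C'\to C$ with $\Phi(1)\equiv1$.

In characteristic zero, homotopic maps have homotopic symmetric powers. So by Lemma 5, $\operatorname{gr}^p\Phi$ is homotopic to the natural pullback $f^*$. The comparison principle gives
$$f^*\alpha_n(E')\subset\alpha_n(E),$$
with equality when $f$ is an isomorphism. Taking $f=\mathrm{id}$ with two choices of coordinates proves independence of choices.

Finally, let $f$ be a quasi-isomorphism of uncurved pairs. Its linear part is then also a quasi-isomorphism on $B$. Filter $C_p/C_{p+1}$ by order in $x$. This filtration is complete, and its graded pieces are
$$\operatorname{Sym}^q(A^\vee)\otimes\operatorname{Sym}^p(A^\perp[1])\otimes\operatorname{End}E,$$
with the differential induced by the unary operations. On these pieces $f^*$ is a quasi-isomorphism. Hence every $\operatorname{gr}^p\Phi$ is one, and equality holds again. ∎

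**Remark.** The construction and its invariance under isomorphisms use only that $\Bbbk$ is a commutative $\mathbb Q$-algebra, with all spaces free over it. The gauge equivalences of [CLX, §4] induce the identity on $R$ and on $I/I^2$. So Theorem C of [CLX] is the case $n=1$ over $\Bbbk[\hbar]/(\hbar^2)$. The same statement holds for all $n$ and for deformations of any order.

## 4. Completeness: proof of Theorem 1(b)

Suppose that all classes vanish, so that an $n$-connection exists for every $n$. We first show that an $\infty$-connection exists.

The condition $\mathcal Dg=0$ is an inhomogeneous linear system in the Taylor coefficients of $g-1$. Each equation has finitely many unknowns, because $\dim E<\infty$ and $\mathcal D$ lowers the order in $(x,z)$ by at most one. Every finite subsystem is solved by an $n$-connection with $n$ large. Consequently, sending each left-hand side to its right-hand side is a well-defined linear functional on the span of the left-hand sides. Any extension of this functional to the span of all unknowns is a solution.

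By (2), the dg module $K\otimes_{R,t}M$ is a dg $S$-module of the form $F[[x,y]]$, where $F=E[[z]]$. So $F$ is an $L$-module. Its restriction to $A$ is $t^*M$, with $R$ acting through $s$. Reduction modulo $\mathfrak m$ is a morphism $t^*M\to M$, and an $\infty$-connection is exactly a section of this morphism. Thus $E$ is a direct summand of $F|_A$.

Conversely, let $F$ be an $L$-module with differential $Q+\Gamma$, and let $\bar\Gamma$ be the reduction of $\Gamma$ modulo $I$. Let $i:E\to F$ and $\pi:F\to E$ be $A$-module morphisms with $\pi i=1$. The elements $\varphi(\Gamma)$ and $t(\bar\Gamma)$ agree modulo $N$. Applying Lemma 4(ii) and reducing modulo $\varphi(I)$, we obtain $G\equiv1\bmod\mathfrak m$ with
$$Q(G)+t(\bar\Gamma)G-G\,s(\bar\Gamma)=0.$$
Then $t(\pi)\,G\,s(i)$ is an $\infty$-connection on $E$, so all classes vanish. ∎

For an ordinary pair $(\mathfrak g,\mathfrak h)$ and an ordinary module $E$, the variables $z$ have degree zero. So $E[[z]]$ is an ordinary $\mathfrak g$-module, and Theorem 1(b) holds within ordinary representations.

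## 5. Parity: proof of Theorem 1(c)

Let $n\ge2$ be even and let $g$ be an $(n-1)$-connection. We construct an $n$-connection.

Modulo $\mathfrak m^n$, the element $g$ is a chain map $s^*M\to t^*M$. By Lemma 3, $\iota(g)$ is a chain map $t^*M\to s^*M$ modulo $\mathfrak m^n$. In $J\otimes\operatorname{End}E$ put
$$u=\iota(g)\,g,\qquad h=g\,u^{-1/2},$$
where $u^{-1/2}$ is the binomial series in $u-1\in C_1$. Modulo $\mathfrak m^n$, both $u$ and $u^{-1/2}$ are chain endomorphisms of $s^*M$. So $h$ is an $(n-1)$-connection.

We have $\iota(u)=g\,\iota(g)=gug^{-1}$. Therefore, exactly in $J\otimes\operatorname{End}E$,
$$\iota(h)\,h=\iota(g)\,\big(gu^{-1/2}g^{-1}\big)\,g\,u^{-1/2}=u\,u^{-1}=1.$$

Let $\omega=\mathcal Dh\in C_n$. Then
$$\omega=Q(h)+t(D)h-h\,s(D),\qquad \iota(\omega)=Q(\iota h)+s(D)\,\iota(h)-\iota(h)\,t(D).$$
The terms containing $t(D)$ cancel in the following sum:
$$\iota(\omega)h+\iota(h)\omega=Q\big(\iota(h)h\big)+s(D)\,\iota(h)h-\iota(h)h\,s(D)=0.$$
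Modulo $C_{n+1}$, the left side equals $((-1)^n+1)\omega=2\omega$, by Lemma 3. Hence $\omega\in C_{n+1}$, and $h$ is an $n$-connection. ∎

## 6. Collapse, the third class, and the Kapranov algebra

Use (2) to define $\mathcal T=\operatorname{Der}_S(K)$. It is free over $K$ on $\partial_i=\partial/\partial z^i$, with differential $[Q,-]$. Its reduction modulo $\varphi(I)$ is $\mathcal T_J=\operatorname{Der}_R(J)$. Its reduction modulo $N$ is the dual $\Omega^\vee=R\otimes B[-1]$ of $\Omega$. By Lemma 4(ii), there is an isomorphism of dg modules
$$\mathcal T\cong K\otimes_{R,t}\Omega^\vee\tag{6}$$
that is the identity modulo $N$.

Let $(X,d_X)$ be a dg $K$-module that is free of finite rank. A *vertical connection* on $X$ is a family of operators $\nabla_v$ of degree $|v|$, for $v\in\mathcal T$, that is $K$-linear in $v$ and satisfies the Leibniz rule. It is *invariant* if $[d_X,\nabla_v]=\nabla_{[Q,v]}$. The operators $\nabla_v$ are $S$-linear, so vertical connections descend from $K$ to $J$.

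**Lemma 6.** If $[\alpha^E]=0$, then $K\otimes_{R,t}M$ has an invariant vertical connection. If $[\alpha^B]=0$, then so does $\mathcal T$.

*Proof.* On $X=K\otimes E$, every vertical connection has the form $\nabla_v=v+a(v)$, with $a\in\operatorname{Hom}_K(\mathcal T,\operatorname{End}_KX)$ of degree zero. Its defect
$$v\longmapsto[d_X,\nabla_v]-\nabla_{[Q,v]}$$
is $c$ plus the coboundary of $a$, where $c$ is the cocycle $c(v)=-(-1)^{|v|}v(t(D))$.

Modulo $N$, this Hom complex becomes $\Omega\otimes\operatorname{End}E$. Up to sign, $c$ becomes the $z$-linear part of $t(D)\in R[[z]]\otimes\operatorname{End}E$, which is the cocycle (5). If that cocycle is exact, then so is $c$, by Lemma 4(i). The second claim follows from the first and (6). ∎

### Proof of Theorem 1(d)

Assume $[\alpha^E]=0$. We must find an $\infty$-connection. Fix an invariant vertical connection $\nabla$ on $t^*M$.

Call $\varepsilon\in\mathcal T_J$ an *Euler field* if it has degree zero and $\varepsilon z^i\equiv z^i\bmod\mathfrak m^2$. The standard one is $\varepsilon_1=\sum z^i\partial_i$.

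For any Euler field, $\nabla_\varepsilon$ is $R$-linear and acts by $p$ on $(\mathfrak m^p/\mathfrak m^{p+1})\otimes E$. So it is invertible on $\mathfrak m\otimes E$, and its kernel maps isomorphically onto $M$. The inverse of this isomorphism is an element $g\in1+C_1$ with $\nabla_\varepsilon g=0$. Taking the differential of this equation gives
$$\nabla_\varepsilon(\mathcal Dg)=-\nabla_{[Q,\varepsilon]}\,g.\tag{7}$$
Since $\mathcal Dg\in C_1$, it suffices to make the right side vanish.

**The case $[\alpha^B]=0$.** Choose an invariant vertical connection $\nabla'$ on $\mathcal T_J$. We solve $\nabla'_\varepsilon\varepsilon=\varepsilon$ with $\varepsilon=\varepsilon_1+\varepsilon_2+\cdots$, where the coefficients of $\varepsilon_p$ are homogeneous of order $p$ in $z$. In order $p\ge2$, the equation expresses $p\,\varepsilon_p$ through $\varepsilon_1,\dots,\varepsilon_{p-1}$. So a solution exists.

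Put $v=[Q,\varepsilon]\in\mathfrak m\mathcal T_J$. Invariance gives
$$\nabla'_v\varepsilon+\nabla'_\varepsilon v=v.$$
If $v$ had a nonzero lowest term $v_p$, with $p\ge1$, this would give $v_p+pv_p=v_p$, which is impossible. So $[Q,\varepsilon]=0$, and $\mathcal Dg=0$ by (7).

**The case $\dim B\le1$.** If $B=0$ or the single variable $z$ is odd, then $\mathfrak m^2=0$ and every $1$-connection is an $\infty$-connection.

For the remaining case, let $\Theta(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ be the curvature, which is $J$-bilinear. Take $\varepsilon=\varepsilon_1$. From $[\varepsilon_1,\partial_i]=-\partial_i$ we get, for any $B$,
$$(\nabla_{\varepsilon_1}+1)\,\nabla_{\partial_i}g=\Theta(\varepsilon_1,\partial_i)\,g.\tag{8}$$
If there is only one variable $z$ and it is even, then $\Theta=0$. Since $\nabla_{\varepsilon_1}+1$ is invertible, (8) gives $\nabla g=0$. Hence $\mathcal Dg=0$ by (7). ∎

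### The third class

Let $Q_2\in\mathcal T_J$ send $z^i$ to the part of $Qz^i\in R[[z]]$ that is quadratic in $z$. We show below that $Q_2$ encodes $[\alpha^B]$. So the next formula says that $\alpha_3(E)$ is represented by the curvature of $E$ contracted with the Atiyah class of $B$.

**Proposition 7.** Suppose $[\alpha^E]=0$, and let $\Theta$ be the curvature of an invariant vertical connection on $t^*M$. Then
$$\tfrac16\big[\Theta(\varepsilon_1,Q_2)\bmod\mathfrak m^4\big]\in\alpha_3(E).$$

*Proof.* Take $\varepsilon=\varepsilon_1$. By (8), $\nabla_{\partial_i}g\equiv\frac12\Theta(\varepsilon_1,\partial_i)\bmod\mathfrak m^2$. Also $[Q,\varepsilon_1]\equiv-Q_2\bmod\mathfrak m^3\mathcal T_J$. So (7) reads
$$\nabla_{\varepsilon_1}(\mathcal Dg)\equiv\tfrac12\Theta(\varepsilon_1,Q_2)\pmod{\mathfrak m^4}.$$
The right side lies in $C_3$. Hence $\mathcal Dg\in C_3$, and $3\,\mathcal Dg\equiv\frac12\Theta(\varepsilon_1,Q_2)$ modulo $C_4$. ∎

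### Proof of Theorem 2

The differential of $J=R[[z]]$ extends that of $R$ and preserves $\mathfrak m$. By the usual Chevalley–Eilenberg dictionary, its Taylor coefficients form an uncurved $R$-multilinear $L_\infty[1]$-structure on $\Omega^\vee$. Equivalently, they form an $L_\infty$-structure on $R\otimes B[-2]$. Lemma 5 with $f=\mathrm{id}$ gives independence of choices.

Under the same dictionary, the dg $J$-module $t^*M$ is an $L_\infty$-module structure on $M$. The actions are the Taylor coefficients of $t(D)-s(D)$. By (5), the binary action represents $[\alpha^E]$ up to sign. The adjoint module is $\mathcal T_J$, which is isomorphic to $t^*\Omega^\vee$ by (6). So the binary bracket, which is given by $Q_2$, represents $[\alpha^B]$ up to sign.

**(a)** The trivial action is $s^*M$. A trivialization is an isomorphism $s^*M\to t^*M$ that is the identity modulo $\mathfrak m$, that is, an $\infty$-connection. By §4, one exists if and only if $\operatorname{ord}(E)=\infty$.

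**(b)** An $R$-linearization makes the binary bracket a coboundary, so it forces $[\alpha^B]=0$. Conversely, if $[\alpha^B]=0$, we have constructed an Euler field commuting with $Q$. Its eigenspace in $J$ for the eigenvalue $1$ is a dg $R$-submodule that maps isomorphically onto $\Omega$. This gives an isomorphism of dg $R$-algebras $\prod_p\operatorname{Sym}^p_R\Omega\cong J$, which is a linearization.

Next we use Bandiera's criterion ([B]; see also [SW, Theorem 2.1]): *an uncurved $L_\infty[1]$-algebra $V$ over $\Bbbk$ is isomorphic to its underlying complex if and only if evaluation at $1$, $\operatorname{Coder}(\operatorname{Sym}V)\to V$, has a right inverse that is a chain map.* For $V=\Omega^\vee$, the coderivations with $R$-multilinear Taylor coefficients form the subcomplex $\mathcal T_J$. On it, evaluation is reduction modulo $\mathfrak m$. The composite $\mathcal T\to\mathcal T_J\to\Omega^\vee$ is a surjective quasi-isomorphism by Lemma 4(i). So it has a $\Bbbk$-linear chain section, and the criterion applies.

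Finally, the Atiyah cocycle induces the connecting map of
$$0\to\Omega\otimes_RM\to t^*M/\mathfrak m^2t^*M\to M\to0.$$
This map is zero, because $a\otimes e\mapsto t(a)\otimes e$ is a $\Bbbk$-linear chain section. So the action on cohomology vanishes. Taking $E=B$ shows that the bracket on cohomology vanishes too. ∎

This does not conflict with the nonzero bracket displayed in the example of [CLX, §3.2]: the element used there is not a cocycle.

## 7. Sharpness: proof of Theorem 1(e)

Let $E=\Bbbk$, so that $D\in R$ is a cocycle of degree one. Write $g=e^h$, with $h\in\mathfrak m$ of degree zero. Then $\mathcal Dg=(Qh+t(D)-s(D))\,g$. So an $n$-connection exists if and only if
$$s(D)-t(D)\in Q(\mathfrak m)+\mathfrak m^{n+1}.\tag{9}$$

### 7.1. Nilpotent Lie algebras

Fix $r\ge0$. Let $\mathfrak g$ have basis $e,e_0,\dots,e_{2r+1}$, with nonzero brackets $[e_{j+1},e]=e_j$ for $0\le j\le2r$. Let
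$$\mathfrak h=\langle e_0,\ e_{r+1},\dots,e_{2r+1}\rangle.$$
Then $\mathfrak g$ is nilpotent of dimension $2r+3$, and $\mathfrak h$ is abelian. In the dual basis $a,v_0,\dots,v_{2r+1}$, all of degree one,
$$Qa=0,\qquad Qv_j=a\,v_{j+1}\quad(v_{2r+2}=0),\qquad I=(a,v_1,\dots,v_r).$$
We take the character $D=v_0$.

Identify the span $W$ of the $v_j$ with $\Bbbk[X]/(X^{2r+2})$ by $v_j=X^j$. Then $Qv=a\cdot Xv$ for $v\in W$. Put $U=\langle X,\dots,X^r\rangle$. Let $z,w$ be the variables attached to $a$, and let $z_j,w_j$ be those attached to $v_j$, for $1\le j\le r$.

**Computing $J$.** Since $e^\xi a=a+w$, both $a$ and $w$ vanish in $J$. The ideal $(a,w)\subset T$ is $\xi$-stable. For $v\in W$,
$$\xi v=Q\eta(v)+z\,Xv-a\,\eta(Xv),$$
and $Q\eta(v)$ is a linear combination of the $w_j$. Thus, modulo $(a,w)$,
$$e^\xi v\in e^{zX}v+\sum_j\Bbbk[[z]]\,w_j.\tag{10}$$

Give $v_j,z_j,w_j$ weight one and $a,z,w$ weight zero. The derivations $Q$ and $\eta$ preserve weights, and all the ideals involved are generated by elements of pure weight. So (9) may be tested in weight one.

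The weight-one part of $J$ is a two-term complex. In degree zero it is $\bigoplus_j\Bbbk[[z]]z_j$, which lies in $\mathfrak m$. In degree one it is
$$Y=\Big(W[[z]]\oplus\bigoplus_j\Bbbk[[z]]w_j\Big)\Big/\big(U[[z]]+\Bbbk[[z]]\,e^\xi U\big).$$
The differential is $\Bbbk[[z]]$-linear and sends $z_j$ to $w_j$. Also $\mathfrak m^{n+1}\cap Y=z^{n+1}Y$. By (10), condition (9) becomes
$$e^{zX}-1\ \in\ U[[z]]+e^{zX}\,U[[z]]+z^{n+1}W[[z]].\tag{11}$$

Multiplication by $e^{zX}$ preserves the difference of the exponents of $z$ and $X$. So (11) may be tested on the monomials where this difference is zero. Put $\tau=zX$. Then (11) holds if and only if there are polynomials $p,q$ with
$$\deg p,\deg q\le r,\qquad p(0)=q(0)=1,\qquad p(\tau)e^\tau\equiv q(\tau)\pmod{\tau^{\min(n+1,\,2r+2)}}.\tag{12}$$

**Solving (12).** This is the classical diagonal Padé problem for the exponential. We need one fact:

> If $\deg p,\deg q\le d$ and $pe^\tau\equiv q\bmod\tau^{2d+2}$, then $p=q=0$.

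Indeed, $pe^\tau-q$ is killed by the monic operator $\partial_\tau^{d+1}(\partial_\tau-1)^{d+1}$, of order $2d+2$. Its first $2d+2$ coefficients vanish, so it is zero. Applying $\partial_\tau^{d+1}$ gives $(\partial_\tau+1)^{d+1}p=0$, whence $p=q=0$.

With $d=r$, this shows that (12) has no solution for $n=2r+1$.

For $n=2r$, the congruence in (12) imposes $2r+1$ homogeneous linear conditions on $2r+2$ coefficients. So it has a nonzero solution $(p,q)$, and $p(0)=q(0)$. This common value is nonzero. For $r=0$ that is clear. For $r\ge1$, if it were zero, dividing by $\tau$ would contradict the fact above with $d=r-1$. Rescaling therefore gives a solution of (12).

So a $2r$-connection exists and a $(2r+1)$-connection does not. Hence $\operatorname{ord}(E)=2r+1$.

### 7.2. One pair realizing every odd order

Let $S=\Bbbk[[\theta,x,a,b]]$, with $|\theta|=|a|=1$ and $|x|=|b|=0$. Put
$$Qx=a,\qquad Qb=-2xa,\qquad Q\theta=Qa=0,\qquad I=(a,b).$$
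Then $Q^2=0$ and $Q(I)\subset I$. This defines a pair with $\dim L=4$ and $\dim B=2$, and $R=\Bbbk[[\theta,x]]$ has zero differential. Let $E_r$ be the one-dimensional module with
$$D=\theta\,x^{2r+1}.$$

Let $z,w$ be attached to $a$, and $\zeta,\omega$ to $b$. Thus $|z|=0$ and $|\zeta|=-1$. The element $b+x^2$ is $Q$-closed, and
$$\xi\theta=0,\qquad \xi x=z,\qquad \xi a=w,\qquad \xi(b+x^2)=\omega.$$
Therefore
$$e^\xi x=x+z,\qquad e^\xi a=a+w,\qquad e^\xi b=b+\omega-z(2x+z).$$
It follows that
$$J=\Bbbk[[\theta,x,z,\zeta]],\qquad \mathfrak m=(z,\zeta),\qquad Q\zeta=z(2x+z),$$
and $Q$ kills $\theta,x,z$. In these coordinates $t(x)=x$, $s(x)=x+z$, and $s(\theta)=t(\theta)=\theta$.

The degree-zero part of $J$ is $\Bbbk[[x,z]]\oplus\theta\zeta\,\Bbbk[[x,z]]$, and the degree-one part is $\theta\,\Bbbk[[x,z]]$. So (9) says that
$$(x+z)^{2r+1}-x^{2r+1}\ \in\ \big(z(2x+z),\ z^{n+1}\big)\subset\Bbbk[[x,z]].$$
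Divide by $z$, and pass to the quotient by $2x+z$ by setting $x=-z/2$. The condition becomes
$$(z/2)^{2r}\in(z^n)\subset\Bbbk[[z]],$$
which holds exactly when $n\le2r$. Hence $\operatorname{ord}(E_r)=2r+1$. This completes the proof of Theorem 1. ∎
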